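# Optimal network size for predicting extreme events in chaotic time series at long lead times

Claude

*Autonomous unpublished manuscript*

## Abstract

This work determines how large a neural network must be to predict extreme events of a chaotic planar map, such as the Hénon map, $\tau$ steps ahead. A recent convolutional classifier reached a recall above 80% only for $\tau\le3$, and earlier experiments suggested that network size must grow as $e^{h_{\rm top}\tau}$, where $h_{\rm top}$ is the topological entropy. I prove that the rate is instead the Kolmogorov–Sinai entropy $h$ divided by the number $L$ of nonlinear layers. With polynomial input features, any size $e^{\kappa\tau}$ with $\kappa>h/L$ gives recall and precision arbitrarily close to 100%. Under a mixing hypothesis, no network with $\kappa<h/L$ beats chance. With only two raw observations as input, $\kappa>\lambda/(L-2)$ suffices, where $\lambda$ is the Lyapunov exponent. For mixing Sinai–Ruelle–Bowen measures this is optimal up to two layers. The same rates suffice for the length of a single training orbit.

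## I. Introduction

Extreme events are rare excursions of an observable beyond a threshold. A warning of such an event is useful only if it comes early, so the central quantity is the lead time at which events can still be detected reliably.

Machine learning is widely used for this task. Katsidoniotaki and Sapsis [1] learn precursors from finite-time instabilities, and Velichko and Pham [2] study how noise changes the skill of a classifier. Andreani, Boaretto and Macau [3] train a convolutional neural network (CNN) on windows of a scalar Hénon series. They obtain a recall above 80% up to three steps ahead and very low recall beyond four steps.

The closest study of longer lead times is by Lellep et al. [4]. For threshold crossings of the Hénon map, they find numerically that the number of parameters grows as $e^{0.47\tau}$ and the number of training samples as $e^{1.01\tau}$. They relate these rates to $h_{\rm top}\approx0.465$. Predictors that match patterns in the record need about $e^{h\tau}$ observations [5]. Iterating a fitted polynomial model [6,7] can reach much longer times in experiments, but it uses one nonlinear stage for every step predicted.

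The closest theoretical results are lower bounds. Telgarsky [8] counted the linear pieces of a network to show that iterates of the tent map need exponential width at fixed depth. Chatziafratis et al. [9], Bu, Zhang and Luo [10], and Sanford and Chatziafratis [11] extended this to other interval maps. For the tent map, composing layers attains the bound. I know of no matching construction for general smooth maps. Plain composition is wasteful there, because the early factors must be approximated to the precision required by the whole forecast.

This study supplies such a construction, together with the corresponding lower bound for planar maps in terms of recall and precision. Each layer tests all likely itineraries of the next $\tau/L$ steps in parallel. It then passes on the result in a form that is *linear* for the next layer, so that no layer is spent on high-precision arithmetic. The ingredients taken from earlier work are piece counting [8], the lifting of a map to monomials [12], digit extraction [13], and the expansion of products into bits used in threshold circuits [14].

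Section II describes the setting, the itineraries and the networks. Section III proves the size bounds and the training guarantee, and gives an explicit 17-step predictor for the setting of Ref. [3]. Section IV discusses the limitations.

## II. Methods

### A. Hénon map and extreme events

The Hénon map [15] is $x_{n+1}=1-ax_n^2+y_n$, $y_{n+1}=bx_n$. In the delay coordinates $z_n=(y_n,y_{n-1})$ it reads

$$
z_{n+1}=F(z_n),\qquad F(u,v)=\Big(b-\frac ab u^2+bv,\;u\Big). \tag{1}
$$

Reference [3] takes $a=1.4$, $b=0.3$ and the threshold $y^*=0.38$.

More generally, let $F$ be any real-analytic diffeomorphism of $\mathbb R^2$. Let $\mu$ be an ergodic invariant probability measure with compact support $X$ and entropy $h$. Let $\lambda$ be the largest Lyapunov exponent, or $0$ if that exponent is negative. The extreme set is $E=\{(u,v):u>y^*\}$. I assume that $p=\mu(E)\in(0,1)$ and $\mu\{u=y^*\}=0$.

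A state $z$ has label $Y(z)=1_E(F^\tau z)$. An alarm $A(z)\in\{0,1\}$ is **$\delta$-accurate** if $\mu(A\ne Y)\le\delta p$. True positives then have probability at least $(1-\delta)p$ and false positives at most $\delta p$. Recall and precision are therefore both at least $1-\delta$.

The following published facts are used. They are usually stated on compact manifolds. They apply here because $F$ can be modified away from $X$ into a diffeomorphism of the sphere.

**(F1)** Almost everywhere, $\lim s^{-1}\log\|DF^s\|\le\lambda$. Moreover $h\le\lambda$, and the second exponent is negative if $h>0$ [16].

**(F2)** (Ben Ovadia and Rodriguez Hertz [17].) Let $\mathcal B(z,n,\alpha)$ be the set of points whose iterates at times $0,\dots,n$ stay within $e^{-\alpha n}$ of those of $z$. For almost every $z$,

$$
\lim_{\alpha\to0}\limsup_{n\to\infty}-\frac1n\log\mu\big(\mathcal B(z,n,\alpha)\big)=h .
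$$

**(F3)** (Ledrappier, Strelcyn and Young [18,19].) If $h>0$, there is a measurable partition $\eta$ with the following properties.

- The partition $F^{-1}\eta$ refines $\eta$, and almost every atom $\eta(z)$ lies in a compact arc of an unstable manifold.
- For each $\varepsilon>0$ and all $t\ge0$, the set $F^{-t}(\eta(z))$ has diameter at most $C_\varepsilon(z)e^{-(\lambda-\varepsilon)t}$ along that manifold, with $C_\varepsilon$ measurable and finite almost everywhere.
- The conditional measures satisfy $\log\mu_{\eta(z)}(B^u(z,R))/\log R\to h/\lambda$ as $R\to0$, almost everywhere. Here $B^u$ is a ball in the unstable manifold.
- The $\sigma$-algebras of $F^j\eta$ decrease to the Pinsker $\sigma$-algebra as $j\to\infty$.

The unstable arcs are analytic, since the graph transform that produces them preserves holomorphic graphs.

The measure $\mu$ is a **K-measure** if its Pinsker $\sigma$-algebra is trivial. A mixing Sinai–Ruelle–Bowen (SRB) measure is a K-measure with $h=\lambda>0$ [18,20]. The Hénon map has such a measure for a set of parameters of positive Lebesgue measure [21]. At $(1.4,0.3)$ its existence is conjectured, and the upper bounds below do not require it.

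### B. Segmentation into itineraries

Distances are measured in the maximum norm. After a rescaling and a translation, $X\subset(0,1)^2$. The map $F$ extends holomorphically to a complex $r_0$-neighborhood of $X$, on which $\|DF\|\le\Lambda$. Enlarge $\Lambda$ so that $\Lambda\ge e^{\lambda+1}$.

Fix a number of blocks $B\ge1$ and numbers $\delta,\varepsilon\in(0,1)$. Then choose constants in the following order.

1. Choose $\alpha>0$ so that the upper limit in (F2) is below $h+\varepsilon$ outside a set of measure $\delta p/(4B)$.
2. Choose any integer $J\ge4\log\Lambda/\alpha$. Put $I=BJ$ and $r=I+1$.
3. Choose $\theta\in(0,1)$ with $4\theta(I+2)\le\delta p/4$.
4. Choose an integer $q$ with $2(J+1)(1-\theta)^{2q}\le\frac12$ and $(1+\theta)^{2q}\ge\frac32$.

From now on $\tau\to\infty$. Constants $C$ and $O(\cdot)$ terms may depend on these choices, but not on $\tau$. Put

$$
s=\lfloor\tau/I\rfloor,\qquad G=F^s,\qquad \rho=\Lambda^{-3s},\qquad g=2e^{(\lambda+\varepsilon)s}.
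$$

Partition the plane into squares of side $\rho$. For a uniformly random shift of the grid, any given point is within $\theta\rho$ of a grid line with probability at most $4\theta$. We can therefore fix a shift for which such points have $\mu$-measure at most $4\theta$.

For each square $S$ meeting $X$, let $o_S$ be its center and pick $p_S\in S\cap X$. Put $\ell(S)=1_E(F^{\tau-Is}p_S)$.

A **path** is a list $c=(R_0,\dots,R_J)$ of squares. Let $\mathcal C$ be the set of paths whose cells $\bigcap_iG^{-i}R_i$ have measure at least $e^{-(h+\varepsilon)Js}$. The cells are disjoint, so

$$
|\mathcal C|\le e^{(h+\varepsilon)Js}\le e^{(h+\varepsilon)\tau/B}. \tag{2}
$$

For $z\in X$, let $w_t=G^tz$ and let $S_t$ be the square containing $w_t$. The $j$th **block** of $z$ is the path $c_j=(S_{(j-1)J},\dots,S_{jJ})$. Call $z$ **good** if

- (i) each of $w_0,\dots,w_I$ is at distance at least $\theta\rho$ from the grid lines;
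- (ii) $\|DG(w_t)\|\le g/2$ for $0\le t\le I$;
- (iii) $c_1,\dots,c_B\in\mathcal C$;
- (iv) $Y(z)=\ell(S_I)$.

**Lemma 1.** *The states that are not good have measure at most $4\theta(I+1)+\delta p/4+o(1)$.*

*Proof.* Each $w_t$ has law $\mu$. Hence (i) fails with probability at most $4\theta(I+1)$, and (ii) fails with probability $o(1)$ by (F1).

For large $s$ we have $e^{-\alpha Js}\le\Lambda^{-4s}<\theta\rho$. Under (i), the cell of $c_j$ therefore contains $\mathcal B(w_{(j-1)J},Js,\alpha)$. By the choice of $\alpha$, this gives $c_j\in\mathcal C$ except with probability $\delta p/(4B)+o(1)$.

Finally, $F^{\tau-Is}p_{S_I}$ is within $\Lambda^I\rho$ of $F^\tau z$. This distance tends to zero and $\partial E$ has measure zero, so (iv) fails with probability $o(1)$. ∎

**Lemma 2.** *For each square $S$ meeting $X$ there is a polynomial map $P_S$ of degree at most $r$, whose coefficients are binary numbers with $O(s)$ digits, with the following property for large $\tau$. Let $z$ be good and $t_0\le I$. If $|\xi_0-z|\le\theta\rho g^{-t_0}/4$ and $\xi_{t+1}=P_{S_t}(\xi_t)$, then*

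$$
|\xi_t-w_t|\le\theta\rho/2\qquad(0\le t\le t_0).
$$

*Proof.* On the complex polydisc of radius $r_0\Lambda^{-s}$ about $p_S$, the map $G$ is holomorphic and $|G-G(p_S)|\le r_0$. Cauchy's estimates bound its $j$th derivatives on $S$ by $C_j\Lambda^{js}$.

Its Taylor polynomial of degree $r$ at $p_S$ thus has coefficients of size $e^{O(s)}$. The error on $S$ is at most $C(\rho\Lambda^s)^{r+1}$. Rounding the coefficients to $O(s)$ binary places gives $P_S$ with

$$
|P_S-G|\le\omega:=C\Lambda^{-(2I+4)s}\quad\text{on }S .
$$

On $S_t$ we have $\|DG\|\le g/2+C\Lambda^{2s}\rho\le g$. As long as $e_t=|\xi_t-w_t|\le\theta\rho/2$, condition (i) places $\xi_t$ in $S_t$, so $e_{t+1}\le ge_t+\omega$. Since $g\ge2$, induction gives $e_t\le g^t(e_0+\omega)$. Since $g\le2\Lambda^s$, we have $g^I\omega=o(\rho)$, which closes the induction. ∎

The digits of the coefficients of $P_S$ form the **code** of $S$. Each coefficient is an affine function of these bits. The code of a path is the list of the codes of its squares.

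For $c=(R_0,\dots,R_J)\in\mathcal C$, write $P_{c,i}=P_{R_{i-1}}\circ\cdots\circ P_{R_0}$, with $P_{c,0}$ the identity. Put $P_c=P_{c,J}$ and $\ell(c)=\ell(R_J)$. Define the **test**

$$
T_c(\xi)=1-\sum_{i=0}^J\sum_{\nu=1}^2\left(\frac{2\,[P_{c,i}(\xi)-o_{R_i}]_\nu}{\rho}\right)^{2q}. \tag{3}
$$

It satisfies $T_c\le1$. It is a polynomial of degree at most $d=2qr^J$, and $d$ does not depend on $\tau$.

**Lemma 3.** *Let $z$ be good, $1\le j\le B$ and $|\xi_0-z|\le\theta\rho g^{-jJ}/4$. Put $\xi=P_{c_{j-1}}\circ\cdots\circ P_{c_1}(\xi_0)$, or $\xi=\xi_0$ if $j=1$. Then $T_{c_j}(\xi)\ge\frac12$, and $T_c(\xi)\le-\frac12$ for every other $c\in\mathcal C$.*

*Proof.* By Lemma 2 and (i), each point $P_{c_j,i}(\xi)$ lies in the corresponding square of $c_j$, at distance at least $\theta\rho/2$ from its boundary. For $c=c_j$, every term of the sum in (3) is then at most $(1-\theta)^{2q}$.

For $c\ne c_j$, let $i$ be the first index at which the two paths differ. Then $P_{c,i}=P_{c_j,i}$, so $P_{c,i}(\xi)$ is at distance at least $\theta\rho/2$ from $R_i$. One term of the sum is therefore at least $(1+\theta)^{2q}$, and all terms are nonnegative. The choice of $q$ gives both claims. ∎

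### C. Network architecture

A network of **depth** $L$ and **width** $m$ has $L$ layers of at most $m$ units $\operatorname{ReLU}(t)=\max(t,0)$, joined by affine maps. It raises an alarm when its affine output is positive.

An affine map may be stored as a product of two matrices, that is, through a linear bottleneck. This reduces the number of weights without changing the functions that can be computed. The **size** is the total number of units and weights. A network with input $(y_n,y_{n-1})$ is a one-dimensional CNN whose first kernel has length two and whose other kernels have length one.

Put $\sigma(t)=\operatorname{ReLU}(t)-\operatorname{ReLU}(t-1)$. Suppose that $|T|\ge\frac12$ and $T\le1$. If $K\ge2|M|$, then

$$
\operatorname{ReLU}(KT+M)-\operatorname{ReLU}(KT)=M\,1_{\{T>0\}}. \tag{4}
$$

For any finite list of bits $b_i$,

$$
\sigma\Big(2T-2\sum_i(1-b_i)\Big)=1_{\{T>0\}}\prod_ib_i . \tag{5}
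$$

Both identities follow by checking the two signs of $T$. Each uses two units in a single layer.

## III. Results

### A. Sufficient size

**Theorem 1.** *Let $\mu$ be ergodic and $\delta\in(0,1)$.*

*(a) Let $L\ge1$ and $\kappa>h/L$. There is a degree $D$ such that, for all large $\tau$, some network of depth $L$ and size at most $e^{\kappa\tau}$, fed with the monomials of $z$ of degree at most $D$, is $\delta$-accurate.*

*(b) Let $L\ge3$ and $\kappa>\lambda/(L-2)$. For all large $\tau$, some network of depth $L$ and size at most $e^{\kappa\tau}$, fed only with $z$, is $\delta$-accurate. It remains so under input errors of size $e^{-(L-2)\kappa\tau}$.*

*Proof of (a).* Take $B=L$ and $\varepsilon$ with $h+\varepsilon<\kappa L$. Let $z$ be good. Put $\xi^{(1)}=z$ and $\xi^{(j+1)}=P_{c_j}(\xi^{(j)})$. Define $D_j=d\,r^{J(L-j)}$ and $D=D_1$.

We arrange that layer $j$ receives all monomials of $\xi^{(j)}$ of degree at most $D_j$. This holds for $j=1$.

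Since $D_j\ge d$, every test $T_c(\xi^{(j)})$ is linear in these inputs. For $j<L$ and a monomial $f$ of degree at most $D_{j+1}$, the quantity $M_{c,f}=f(P_c(\xi^{(j)}))$ has degree at most $r^JD_{j+1}=D_j$. It is therefore linear in the inputs too.

Apply (4) to each pair $(c,f)$, with $K=e^{O(s)}$. By Lemma 3,

$$
\sum_{c\in\mathcal C}M_{c,f}\,1_{\{T_c(\xi^{(j)})>0\}}=f(\xi^{(j+1)}).
$$

These sums are the inputs of the next layer. In layer $L$, replace $M_{c,f}$ by the constant $\ell(c)$ and subtract $\frac12$ from the sum. By (iv), the output is $Y(z)-\frac12$.

The monomials form a bottleneck of bounded dimension. The size is thus $O(|\mathcal C|)$, which is at most $e^{\kappa\tau}$ for large $\tau$ by (2). Lemma 1 gives the accuracy. ∎

*Proof of (b).* The monomials are no longer supplied. Instead, the network reads the digits of $z$ while it follows the itinerary, staying two layers ahead of the tests.

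Take $B=L-2$. Choose $\varepsilon$ small and $J$ large so that

$$
\lambda+\varepsilon+3\log\Lambda/J<\kappa B. \tag{6}
$$

Let $k$ be the least integer with $2^k\ge4g^J/(\theta\rho)$. Let $\hat z_j$ be $z$ truncated to $jk$ binary places in each coordinate, with $\hat z_0=0$. Then

$$
|\hat z_j-z|\le2^{-jk}\le\theta\rho g^{-jJ}/4\qquad(j\ge1).
$$

So Lemma 3 applies to

$$
\xi^{(j)}:=P_{c_{j-1}}\circ\cdots\circ P_{c_1}(\hat z_j),\qquad 1\le j\le B .
$$

We also require both coordinates of $z$ to be at least $\theta2^{-Bk}$ away from all multiples of $2^{-Bk}$. By the averaging argument of Sec. II B, a small shift of the origin makes this fail with probability at most $4\theta$. Together with Lemma 1, the total exceptional probability is at most $\delta p/2+o(1)$. Fix a $z$ outside the exceptional set.

We show by induction that, after layer $j<L$, the following **summary** is an affine function of the outputs of that layer:

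- $z$ and the digits of $\hat z_{\min(j,B)}$;
- the codes of $c_1,\dots,c_{j-2}$;
- if $j\ge2$, the monomials of $\xi^{(j-1)}$ of degree at most $d$.

The coordinates of $z$ and all bits are nonnegative, so single units carry them forward unchanged. In addition, layer $j$ performs the following operations in parallel.

*Digits ($j\le B$).* For each coordinate $\nu$ and each $1\le i<2^k$, the layer computes

$$
\sigma\Big(2^{Bk+1}\theta^{-1}\big([z-\hat z_{j-1}]_\nu-i2^{-jk}\big)\Big).
$$

By the margin condition, these are exact indicators of the inequalities $[z-\hat z_{j-1}]_\nu>i2^{-jk}$. Each of the next $k$ digits is a linear combination of them.

*Products ($j=2$).* The layer uses (5) with $T=1$ to form all products of at most $d$ digits of $\hat z_1$. The required monomials of $\xi^{(1)}=\hat z_1$ are linear in these products.

*Tests and products ($3\le j<L$).* The tests $T_c(\xi^{(j-2)})$ are affine in the previous summary. That summary also contains the list of bits

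$$
\mathbf b=(\text{digits of }\hat z_{j-1},\ \text{codes of }c_1,\dots,c_{j-3}).
$$

For each $c\in\mathcal C$ and each product $\Pi$ of at most $D'=d(r+1)^I$ of these bits, (5) and Lemma 3 produce $1_{\{c=c_{j-2}\}}\Pi$. The outputs with $\Pi=1$ give the code of $c_{j-2}$ linearly.

For a monomial $f$ of degree at most $d$,

$$
f(\xi^{(j-1)})=\sum_{c\in\mathcal C}1_{\{c=c_{j-2}\}}\;f\big(P_c\circ P_{c_{j-3}}\circ\cdots\circ P_{c_1}(\hat z_{j-1})\big). \tag{7}
$$

For fixed $c$, the last factor is a fixed polynomial in $\mathbf b$ of degree at most $D'$. Indeed, $\hat z_{j-1}$ is affine in its digits, and the coefficients of each $P_S$ are affine in its code. Each of the at most $I$ compositions therefore multiplies the degree by at most $r+1$. Hence (7) is linear in the outputs of layer $j$, which completes the induction.

*Output ($j=L$).* The layer evaluates the tests $T_c(\xi^{(B)})$ and forms $1_{\{c=c_B\}}$ by (5). The output is

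$$
\sum_{c\in\mathcal C}\ell(c)\,1_{\{c=c_B\}}-\tfrac12=Y(z)-\tfrac12 .
$$

*Size.* The list $\mathbf b$ has $O(s)$ bits and $D'$ is constant, so there are $s^{O(1)}$ products. Each summary is a bottleneck of dimension $O(s)$. By (2) and $h\le\lambda$, the size is at most

$$
s^{O(1)}\big(|\mathcal C|+2^k\big)\le s^{O(1)}\exp\Big[\big(\lambda+\varepsilon+3\log\Lambda/J\big)\frac{\tau}{B}\Big].
$$

By (6), this is at most $e^{\kappa\tau}$ for large $\tau$.

Finally, an input error of at most $\theta2^{-Bk-1}$ changes none of the digit indicators, and hence leaves the output unchanged. By (6), this tolerance exceeds $e^{-B\kappa\tau}$ for large $\tau$. ∎

### B. Necessary size

Let $\Psi:\mathbb R^2\to\mathbb R^W$ be any fixed analytic input map. This covers polynomial features and windows $(y_n,\dots,y_{n-W+1})$ of any fixed length. In this subsection a unit may also be a leaky ReLU or the maximum of two inputs. The bound therefore applies to pooled architectures such as that of Ref. [3].

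**Theorem 2.** *Let $\mu$ be a K-measure with $h>0$, and let $\kappa<h/L$. For any networks of depth $L$, width $m\le e^{\kappa\tau}$ and input $\Psi(z)$,*

$$
\mu(A=Y=1)-p\,\mu(A=1)\longrightarrow0\qquad(\tau\to\infty).
$$

*In particular, if the recall stays bounded away from zero, the precision tends to the chance value $p$.*

*Proof.* Choose $0<\varepsilon<\min(\lambda,h/\lambda,1)$ with

$$
\kappa L<(1-\varepsilon)(\lambda-\varepsilon)(h/\lambda-\varepsilon). \tag{8}
$$

Put $t=\lfloor(1-\varepsilon)\tau\rfloor$ and $\eta_t=F^{-t}\eta$.

*Step 1: the alarm switches few times along an unstable arc.* Fix an atom $\zeta$ of $\eta$, contained in a compact analytic arc $\gamma$. Let $V$ be the span of $1$ and the components of $\Psi$, restricted to $\gamma$.

There is a finite $Z$ such that every nonzero element of $V$ has at most $Z$ zeros. Otherwise, a sequence of unit vectors of $V$ with unboundedly many zeros would have a nonzero limit point, contradicting Hurwitz's theorem.

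Suppose the inputs of a layer agree with elements of $V$ on a subarc. Each unit then changes branch at most $Z$ times on it. By induction, $\gamma$ splits into at most $(1+mZ)^L$ subarcs on which the output agrees with an element of $V$. Hence $A$ is constant between consecutive points of a set of at most

$$
M=(1+Z)(1+mZ)^L
$$

cut points.

*Step 2: the alarm is nearly $\eta_t$-measurable.* Let $\bar A=\mathbb E[A\mid\eta_t]$ and $U_\tau=\{A\ne\bar A\}$. For a constant $C_0$, put

$$
H_t=\{z:C_\varepsilon(F^tz)\le C_0\},\qquad R=C_0e^{-(\lambda-\varepsilon)t}.
$$

For almost every $z\in U_\tau\cap H_t$, the atom $\eta_t(z)$ contains both values of $A$ and has diameter at most $R$. So $z$ is within $R$ of a cut point.

Let $\Gamma_i$ be the set of $z\in\zeta$ for which $\mu_\zeta(B^u(z,R'))\le (R')^{h/\lambda-\varepsilon}$ for all $R'\le1/i$. The points of $\Gamma_i$ within $R$ of a given cut point lie in a ball of radius $2R$ about any one of them. For large $\tau$ it follows that

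$$
\mu_\zeta(U_\tau\cap H_t)\le\mu_\zeta(\zeta\setminus\Gamma_i)+M(2R)^{h/\lambda-\varepsilon}.
$$

The last term tends to zero by (8). The first term tends to zero as $i\to\infty$ by (F3). Dominated convergence over the atoms gives $\mu(U_\tau\cap H_t)\to0$.

The complement of $H_t$ has measure $\mu(C_\varepsilon>C_0)$, which is arbitrarily small for large $C_0$. Hence $\mu(U_\tau)\to0$.

*Step 3: the label is nearly independent of $\eta_t$.* By invariance of $\mu$,

$$
|\mathbb E[A(Y-p)]|\le\mu(U_\tau)+\big\|\mathbb E[Y\mid\eta_t]-p\big\|_1
=\mu(U_\tau)+\big\|\mathbb E[1_E\mid F^{\tau-t}\eta]-p\big\|_1 .
$$

Since $\tau-t\to\infty$, the last term tends to zero by reverse martingale convergence, (F3) and the K-property. ∎

For K-measures with $h>0$, Theorems 1(a) and 2 identify $h/L$ as the exact critical rate with polynomial features, at every depth. For networks fed with the raw series, Theorems 1(b) and 2 give the following.

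**Corollary 3.** *Let $\mu$ be a mixing SRB measure, $L\ge3$ and $0<\delta<1-p$. Let $\tau_{\max}$ be the largest lead time at which some network of depth $L$ and size at most $m$, fed with $(y_n,y_{n-1})$, is $\delta$-accurate. Then, as $m\to\infty$,*

$$
(L-2-o(1))\,\frac{\log m}{\lambda}\;\le\;\tau_{\max}\;\le\;(L+o(1))\,\frac{\log m}{\lambda}.
$$

### C. Training on a single orbit

Consider a learner that does not know $F$. At each time it sees the network input and issues an alarm. It receives the label $\tau$ steps later.

**Theorem 4.** *Take $L$, $\kappa$, $\delta$ and the inputs as in Theorem 1(a) or 1(b). For large $\tau$, there is a randomized learner, using only networks of depth $L$ and size at most $e^{\kappa\tau}$, with the following property. Along $N\ge e^{\kappa\tau}$ consecutive steps of an orbit started from $\mu$, its expected fraction of errors is at most $2\delta p$. No mixing assumption is needed.*

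*Proof.* Apply Theorem 1 with an admissible $\kappa'<\kappa$. In both constructions, the bottlenecks have dimension $O(\tau)$ and all weights have magnitude $e^{O(\tau)}$. Outside a set of measure $\delta p$, the output is $Y-\frac12$.

The depth is fixed. Rounding the weights to multiples of $2^{-\tau^2}$ therefore changes the output by at most $e^{O(\tau)}2^{-\tau^2}$, which preserves its sign outside that set.

Let $\mathcal H$ consist of all networks of depth $L$, width $\lfloor e^{\kappa'\tau}\rfloor$ and bottleneck dimension $\tau^2$ whose weights are multiples of $2^{-\tau^2}$ bounded by $2^{\tau^2}$. This class does not depend on $F$. It contains a $\delta$-accurate network, its members have size at most $e^{\kappa\tau}$ for large $\tau$, and

$$
\log|\mathcal H|\le C\tau^4e^{\kappa'\tau}.
$$

Following Weinberger and Ordentlich [22], split the times into residue classes modulo $\tau$. Within a class, each label arrives before the next forecast is due.

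Run randomized exponential weights over $\mathcal H$ separately in each class. On any sequence of $N_i$ rounds, its expected number of errors exceeds that of the best member of $\mathcal H$ by at most $\sqrt{(N_i/2)\log|\mathcal H|}$ [23, Theorem 2.2]. Summing over the classes and using invariance of $\mu$, the expected error fraction is at most

$$
\delta p+\sqrt{\frac{\tau\log|\mathcal H|}{2N}}=\delta p+o(1).\qquad∎
$$

The table compares the growth rates per step of lead time, using the numerical value $\lambda\approx0.42$ reported for the classical Hénon map [24]. The proved rates are sufficient up to an arbitrarily small increment.

| Network | Rate for size | Rate for training length |
|---|---|---|
| Fits to trained networks [4] | 0.47 | 1.01 |
| Theorems 1(b) and 4, $L=4$ | $\lambda/2\approx0.21$ | $\lambda/2\approx0.21$ |
| Theorems 1(b) and 4, $L=6$ | $\lambda/4\approx0.105$ | $\lambda/4\approx0.105$ |
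| Theorems 1(a) and 4, $L=6$ | $h/6\le\lambda/6\approx0.07$ | $h/6\le\lambda/6\approx0.07$ |

### D. An explicit predictor at the classical parameters

The theorems above are asymptotic. For a numerical comparison with Ref. [3], I add an elementary consequence of Yarotsky's squaring network [25]. It holds on every orbit with $|y_n|\le0.4$, a bound satisfied along orbits in Hénon's trapping region [15]. Its weights are set from the equations rather than trained.

**Proposition 5.** *Let $a=1.4$, $b=0.3$ and $|y_n|\le0.4$. Suppose that the recursion (1) holds, and that the inputs are observed, with errors at most $10^{-15}$. For every $\tau\le17$, a ReLU CNN with five channels and $26\tau$ layers, evaluated exactly, detects every event $y_{n+\tau}>0.38$. It raises an alarm only if $y_{n+\tau}>0.3799$.*

*Proof.* Let $\phi(t)=2t-4\operatorname{ReLU}(t-\frac12)$ be the tent map. By Ref. [25], the function

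$$
f_k(t)=t-\sum_{i=1}^k4^{-i}\phi^{\circ i}(t)
$$

is nonnegative and within $4^{-k-1}$ of $t^2$ on $[0,1]$.

One layer forms $t=2|u|$, and $k$ further layers form $f_k(t)$. Two channels hold the tent map, one holds the partial sum, and two carry $u+1$ and $v+1$. For $|u|\le\frac12$, this evaluates $0.3-\frac{14}3u^2+0.3v$ with error at most $\frac7{24}4^{-k}$. Take $k=25$ and repeat the block $\tau$ times to obtain a forecast $\hat y$.

Put $\omega=10^{-15}+\frac7{24}4^{-25}<1.3\times10^{-15}$. The forecast errors satisfy $e_{-1},e_0\le\omega$. While $e_j\le0.01$,

$$
e_{j+1}\le\tfrac{14}3(0.81)\,e_j+0.3\,e_{j-1}+\omega=3.78\,e_j+0.3\,e_{j-1}+\omega .
$$

This gives $e_1\le5.08\,\omega$. Since $3.78+0.075+0.125<4$, induction gives $e_j\le2\omega4^j$. Thus $e_\tau<5\times10^{-5}$ for $\tau\le17$. Raise the alarm when $\hat y>0.37995$. ∎

## IV. Conclusion

The loss of recall after three or four steps reported in Ref. [3] is not imposed by the chaotic dynamics. At any fixed depth $L\ge3$, networks fed with two observations reach arbitrarily high recall and precision at long lead times. The cost is governed by the metric entropy divided by the depth, rather than by the topological entropy. With polynomial features the rate $h/L$ is exact for K-measures. With raw inputs it is determined up to two layers for mixing SRB measures.

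Several limitations remain.

- The constants in Theorems 1 and 4 are large, so these theorems fix growth rates rather than practical network sizes.
- The learner of Theorem 4 searches a very large class. It says nothing about gradient descent, whose behavior may still follow the fits of Ref. [4].
- Long lead times require exponentially accurate inputs, as quantified in Theorem 1(b).
- At the classical Hénon parameters, the upper bounds hold for every ergodic measure as in Sec. II A. The lower bound applies to K-measures, and its match with Theorem 1(b) rests on the conjectured mixing SRB measure.

Natural next steps are to close the two-layer gap and to treat systems with several unstable directions.

## Data availability

No data were generated and no simulations were run for this work.
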